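\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Concavity of trial central charges\\ for Calabi--Yau cones of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato proved that $a$-maximization has a unique solution for toric Calabi--Yau
threefolds, by showing that the cube root of the trial $a$-function is concave.
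His proof rests on a formula for $a$ as the volume of a zonotope, which fails in
higher dimensions. We extend the theorem to toric cones of every dimension
$d\geq3$. The trial function is the Legendre transform of the master volume: it is
the $a$-function for $d=3$, and the square of the baryonic free energy of Hosseini
and Zaffaroni for $d=4$. We prove that its $d$-th root is concave jointly in the
mesonic and baryonic $R$-charges. It has exactly one critical point, the global
maximum, and it has at most one after any further linear constraints are imposed.
The proof is based on a convexity property of hyperplane sections of unbounded
polyhedra, and gives a stronger inequality than Kato's already for $d=3$. We also
prove concavity and uniqueness of the maximum for non-toric cones with finitely
generated Cox ring.
\end{abstract}

\section{Introduction}

In a superconformal field theory with four supercharges, the $R$-symmetry fixes
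the dimensions of all chiral operators. It can mix with every abelian flavor
symmetry, and the right combination is selected by an extremal principle. In four
dimensions one maximizes the trial central charge $a$ \cite{IW}. In three
dimensions one maximizes the free energy $F_{S^3}$ on the sphere \cite{Jafferis}.
These principles are local statements. To use them one needs to know that the
trial function has a critical point in the physical region, that there is only
one, and that it is a maximum.

For D3-branes at the tip of a toric Calabi--Yau threefold, the trial $a$-function
is a cubic polynomial determined by the toric diagram \cite{BPT,LR}. Kato
\cite{Kato} recognized it as the volume of a zonotope. By the Brunn--Minkowski
inequality its cube root is concave, and he went on to prove the existence and
uniqueness of the critical point, a universal bound on the $R$-charges, and the
monotonicity of the maximum under inclusion of toric diagrams.

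On the geometric side, Martelli, Sparks and Yau \cite{MSY1,MSY2} showed that the
Reeb vector minimizes a convex volume function. This holds in every dimension,
but it involves only the mesonic symmetries, which act on the cone. For threefolds
the two extremal problems agree once the baryonic directions are eliminated
\cite{BZ,Eager}.

For M2-branes on fourfolds, a trial function depending on all the charges was
missing for a long time. Quartic analogues of the zonotope formula need correction
terms, and they reproduce only the mesonic dependence \cite{AKS,AF}. Hosseini and
Zaffaroni \cite{HZ1,HZ2} then proposed a Legendre transform of the master volume
of \cite{GMS1,GMS2}. For threefolds this construction returns the $a$-function
\cite{HZ0}. They showed that its stationarity equations reduce to those of volume
minimization. Its baryonic dependence has recently been recovered from the twisted
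index of the $Q^{1,1,1}/\Z_k$ theory \cite{Zhang}.

The new function is defined implicitly, through a system of nonlinear equations.
Is it well defined for all positive $R$-charges? Is its stationary point a
maximum? Does it have the concavity that governs the threefold case, and does any
of this survive when the cone is not toric? To our knowledge these questions have
not been answered. We answer them here, in all dimensions. The results are
mathematical and do not depend on any duality conjecture.

Section \ref{sec:trial} defines the trial function and Section \ref{sec:main}
states the results. In Section \ref{sec:mink} we express the trial function
through the solution of a Minkowski problem. Section \ref{sec:sections} contains
the main lemma, on sections of unbounded polyhedra, and concavity is deduced from
it in Section \ref{sec:concave}. Sections \ref{sec:crit} and \ref{sec:bounds}
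treat the critical point, its bounds and monotonicity. Section \ref{sec:nontoric}
removes the toric hypothesis, and Section \ref{sec:outlook} lists what remains
open.

\section{Toric diagrams and trial functions}\label{sec:trial}

Fix $d\geq 3$ and put $m=d-1$. A \emph{toric diagram} is an $m$-dimensional convex
polytope $P$ in the hyperplane of $\R^d$ on which the last coordinate equals one.
Its vertices are $v_1,\dots,v_n$. They are integral in the applications, but we do
not use this. Let
\[
 C=\sum_{i}\R_{\geq0}\,v_i,\qquad
 C^\vee=\{y\in\R^d : v_i\cdot y\geq0\ \text{for all } i\}
\]
be the cone over $P$ and its dual. A trial $R$-symmetry is a vector
$\phi=(\phi^1,\dots,\phi^n)\in\R^n_{\geq0}$, and its Reeb vector is
\[
 b(\phi)=\sum_i\phi^iv_i\in C .
\]
The directions in the kernel of $\phi\mapsto b(\phi)$ are called baryonic.

For $b\in\inte C$ and $\lambda\in\R^n$ consider the polytope and the
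\emph{master volume}
\begin{equation}\label{eq:W}
 K(\lambda,b)=\{y\in b^\perp: v_i\cdot y+\lambda_i\geq0\ \text{for all } i\},
 \qquad
 W(\lambda,b)=\frac{m!}{|b|}\vol_m K(\lambda,b).
\end{equation}
The polytope is bounded because $C^\vee\cap b^\perp=\{0\}$. The \emph{trial
function} is
\begin{equation}\label{eq:F}
 F_P(\phi)=\inf\left\{\frac{(\phi\cdot\lambda)^m}{W(\lambda,b(\phi))}\ :\
 \lambda\in\R^n,\ W(\lambda,b(\phi))>0\right\}
\end{equation}
if $b(\phi)\in\inte C$, and $F_P(\phi)=0$ otherwise. It is homogeneous of degree
$d$. For $y\in b(\phi)^\perp$ we have
$\phi\cdot\lambda=\sum_i\phi^i(v_i\cdot y+\lambda_i)$, and therefore
\begin{equation}\label{eq:pos}
 W(\lambda,b(\phi))>0\quad\Longrightarrow\quad\phi\cdot\lambda\geq0 .
\end{equation}

For $d=3$ we shall check in Corollary \ref{cor:d3} that
\begin{equation}\label{eq:cubic}
 F_P(\phi)=\sum_{i<j<k}|\det(v_i,v_j,v_k)|\,\phi^i\phi^j\phi^k .
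\end{equation}
This is the polynomial studied in \cite{Kato}, and $a=\frac{27}{32}N^2F_P$.

The stationarity condition in \eqref{eq:F} is
$\partial W/\partial\lambda_i\propto\phi^i$, which is the relation that defines
the Legendre transform in \cite{HZ1,HZ2}. For $d=4$ and $\sum\phi^i=2$ their free
energy is
\begin{equation}\label{eq:FS3}
 F_{S^3}=\frac{4\sqrt2\,\pi}{3}\,N^{3/2}\sqrt{F_P}.
\end{equation}
One convention should be noted. Those papers use the polynomial in $\lambda$ that
gives the volume for one combinatorial type of $K(\lambda,b)$. We use the actual
volume, which is piecewise polynomial. The two trial functions agree as long as
the optimal polytope has that type, and we make no claim about the formal
continuation of a single branch.

\section{Mathematical setup and main results}\label{sec:main}

Fix $r>0$ (in the physical normalization $r=2$) and let
\[
 \Gamma_n=\Bigl\{\phi\in\R^n_{\geq0}:\sum_i\phi^i=r\Bigr\}.
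\]
The volume function of \cite{MSY1} is, up to a constant,
\[
 V_P(b)=\int_{C^\vee}e^{-b\cdot y}\,dy,\qquad b\in\inte C .
\]
Our central result is an inequality of Brunn--Minkowski type.

\begin{theorem}\label{thm:A}
For every toric diagram $P$ and all $\phi,\psi\in\R^n_{\geq0}$,
\begin{equation}\label{eq:BM}
 F_P(\phi+\psi)^{1/d}\geq F_P(\phi)^{1/d}+F_P(\psi)^{1/d}.
\end{equation}
The inequality is strict if $\phi,\psi$ are linearly independent and
$F_P(\phi+\psi)>0$. In particular $F_P^{1/d}$ is concave on $\R^n_{\geq0}$ and
strictly concave on $\relint\Gamma_n$.
\end{theorem}

It comes from a more precise statement. Let $\Pi\subset\R^d$ be a two-dimensional
linear subspace that meets $\inte C$. The cone $\Pi\cap C$ is generated by two
vectors $b_1,b_2\in\partial C$. On the convex cone
$\cD_\Pi=\{\phi\in\R^n_{\geq0}:b(\phi)\in\Pi\}$ define nonnegative linear
functions $p_1,p_2$ by $b(\phi)=p_1(\phi)b_1+p_2(\phi)b_2$.

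\begin{theorem}\label{thm:B}
On $\cD_\Pi$ the trial function factorizes as
\[
 F_P=p_1\,p_2\,G^{\,d-2},
\]
where $G$ is nonnegative, concave and homogeneous of degree one.
\end{theorem}

Any two points of $\R^n_{>0}$ lie in some $\cD_\Pi$, so this describes $F_P$ along
every segment of positive $R$-charges. For the extremal problem we obtain the
following.

\begin{theorem}\label{thm:C}
The function $F_P$ is positive and continuously differentiable on $\R^n_{>0}$.
\begin{itemize}
\item[(i)] Its restriction to $\Gamma_n$ has exactly one critical point $\phi_*$
in $\relint\Gamma_n$, and this is its only global maximum. The vector
$b_*=b(\phi_*)$ minimizes $V_P$ on $\relint(rP)$, and $F_P(\phi_*)=1/V_P(b_*)$.
\item[(ii)] For any affine subspace $A\subset\R^n$, the restriction of $F_P$ to
$A\cap\Gamma_n$ has at most one critical point with all $\phi^i>0$. Such a point
is the only global maximum on $A\cap\Gamma_n$.
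\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:D}
We have $0<\phi_*^i\leq r/d$, with equality if and only if $P$ is a pyramid with
apex $v_i$. If $P\subsetneq P'$ are toric diagrams, then
$\max F_P<\max F_{P'}$, the maxima being taken at the same $r$.
\end{theorem}

Finally, the torus need not have full rank. The trial function $F_X$ of a general
cone is defined in Section \ref{sec:nontoric}.

\begin{theorem}[Theorem \ref{thm:E}]\label{thm:Eintro}
Let $X$ be a normal affine cone of dimension $d\geq3$ with finitely generated Cox
ring. Then $F_X^{1/d}$ is concave on the cone of positive $R$-charges. The
normalized problem has a unique maximum, and no other local maximum or critical
point.
\end{theorem}

Let us compare these statements with earlier work. For $d=3$, the concavity in
Theorem \ref{thm:A} and Theorems \ref{thm:C} and \ref{thm:D} are the results of
\cite{Kato}. Theorem \ref{thm:B} is a sharpening even there, since it says that
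the cubic divided by $p_1p_2$ is itself concave. For the conifold, with
$b_1=v_1$, $b_2=v_3$ and $\phi^2=\phi^4=x$, one finds
$G=2x-x^2(p_1^{-1}+p_2^{-1})$.

For $d\geq4$, concavity at a \emph{fixed} Reeb vector is classical: it is the
Kneser--S\"uss inequality \cite[\S8.2]{Schneider}. Its algebro-geometric
counterpart, a Legendre-type transform of the volume of divisors, was developed by
Lehmann and Xiao \cite{LX1,LX2}. The new content of Theorems \ref{thm:A},
\ref{thm:B} and \ref{thm:Eintro} is that the Reeb vector, and with it the
hyperplane $b^\perp$, is allowed to move. The location of the stationary point in
Theorem \ref{thm:C}(i) was computed in \cite{HZ1,HZ2}. It can be found by
extremizing first along the baryonic directions and then over $b$. Part (ii),
which covers additional linear conditions on the $R$-charges, is not accessible
in this way and uses the joint concavity. Theorem \ref{thm:D} is included to
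complete the parallel with \cite{Kato}. Its bound is a translation of a case of
the affine subspace concentration inequality \cite{Wu,FHK}, and the monotonicity
is immediate from volume minimization.

The proof of concavity has two steps. The polytopes $K(\lambda,b)$ are sections of
an unbounded polyhedron, each facet of which is swept out by parallel half-lines.
We show that this makes the section volume, multiplied by $p_1p_2$, a convex
function of the cutting hyperplane. A supporting linear function of this convex
function then bounds $F_P$ from above by a product of $d$ linear forms.

As an application, replace $\psi$ by $\varepsilon\psi$ in \eqref{eq:BM} and let
$\varepsilon\to0$.

\begin{corollary}
For $\phi\in\R^n_{>0}$ and $\psi\in\R^n_{\geq0}$,
\[
 \sum_i\psi^i\frac{\partial F_P}{\partial\phi^i}(\phi)\geq
 d\,F_P(\phi)^{1-1/d}F_P(\psi)^{1/d}.
\]
\end{corollary}

For $d=4$, extend \eqref{eq:FS3} homogeneously. The corollary then says that the
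black hole entropy function
$\mathcal I=-\frac12\sum_i\mathfrak n_i\,\partial F_{S^3}/\partial\phi^i$ of
\cite{HZ1} satisfies
$\mathcal I\geq\sqrt{F_{S^3}(\phi)\,F_{S^3}(-\mathfrak n)}$ whenever all the
fluxes $\mathfrak n_i$ are nonpositive.

\section{Polytopes and the Minkowski problem}\label{sec:mink}

We write $h_L(u)=\max_{y\in L}u\cdot y$ for the support function of a convex body
$L$. We need the following classical results
\cite[\S\S7.2, 8.1, 8.2, 8.5]{Schneider}.

\begin{theorem}[Minkowski]\label{thm:mink}
Let $u_i$ be distinct unit vectors spanning an $m$-dimensional Euclidean space,
and let $A_i>0$ satisfy $\sum A_iu_i=0$. There is a polytope $K$, unique up to
translation, whose facets have inner normals $u_i$ and areas $A_i$. When centered
at its centroid, it depends continuously on the data. For every convex body $L$
with interior points,
\[
 \sum_iA_i\,h_L(-u_i)\geq m\,(\vol K)^{1-1/m}(\vol L)^{1/m},
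\]
with equality if and only if $L$ is homothetic to $K$.
\end{theorem}

For $b\in\inte C$ let $\nu_i$ be the orthogonal projection of $v_i$ to $b^\perp$.
It is nonzero because $v_i\in\partial C$. No two of the $\nu_i$ are positive
multiples of each other. Indeed, suppose $v_i-cv_j=c'b$ with $c>0$ and $i\neq j$.
Then $c'\neq0$, and $v_i$ or $v_j$ is interior to $C$, according to the sign of
$c'$.

Call $\phi$ \emph{spanning} if the $v_i$ with $\phi^i>0$ span $\R^d$. In that case
$b=b(\phi)$ is interior, the corresponding $\nu_i$ span $b^\perp$, and
$\sum\phi^i\nu_i=0$. Theorem \ref{thm:mink} provides a polytope
$K_\phi\subset b^\perp$ whose facets have inner normals $\nu_i$ and areas
$\phi^i|\nu_i|$.

\begin{proposition}\label{prop:mink}
If $\phi$ is not spanning, then $F_P(\phi)=0$. If $\phi$ is spanning, then
\begin{equation}\label{eq:Fmink}
 F_P(\phi)=\frac{m^m}{m!}\,|b(\phi)|\,(\vol K_\phi)^{m-1}>0,
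\end{equation}
the infimum in \eqref{eq:F} is attained, and $K(\lambda,b(\phi))$ is homothetic to
$K_\phi$ for every minimizer $\lambda$. If $\phi\in\R^n_{>0}$, every $\lambda$
with this property is a minimizer.
\end{proposition}

\begin{proof}
Let $\phi$ be spanning, and suppose $L=K(\lambda,b)$ has positive volume. Since
$h_L(-\nu_i)\leq\lambda_i$,
\[
 \phi\cdot\lambda\geq\sum_i\phi^ih_L(-\nu_i)\geq
 m\,(\vol K_\phi)^{1-1/m}(\vol L)^{1/m}.
\]
Both steps are equalities for $\lambda_i=h_{K_\phi}(-\nu_i)$, which gives
\eqref{eq:Fmink}. The second step is an equality exactly when $L$ is homothetic to
$K_\phi$. If in addition all $\phi^i>0$, then every $\nu_i$ is a facet normal of
$L$, so the first step is an equality as well.

Now let $\phi$ be non-spanning, with $b(\phi)\in\inte C$. The $\nu_i$ with
$\phi^i>0$ span a proper subspace of $b^\perp$. Put $\lambda_i=1$ for these $i$
and let the other $\lambda_i$ tend to infinity. Then $\phi\cdot\lambda$ is fixed
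and $W\to\infty$.
\end{proof}

Thus the real branch of the Legendre transform exists and is unique for all
positive $R$-charges. For threefolds we recover the identity of \cite{HZ0}.

\begin{corollary}\label{cor:d3}
Formula \eqref{eq:cubic} holds for $d=3$.
\end{corollary}

\begin{proof}
Both sides vanish unless $\phi$ is spanning. Order the vertices cyclically, so
that $\det(v_i,v_j,v_k)>0$ for $i<j<k$. As $b$ is interior, the $\nu_i$ occur in
the same cyclic order. The successive edges of $K_\phi$ are therefore the vectors
$\phi^i\nu_i$ turned through a right angle. The formula for the area of a polygon
gives
\[
 F_P(\phi)=2|b|\vol K_\phi=\sum_{j<k}\phi^j\phi^k\det(b,v_j,v_k).
\]
Substitute $b=\sum\phi^iv_i$. Each triple of indices appears three times, with
signs $+,-,+$.
\end{proof}

For $d=4$ the trial function is no longer the volume of the zonotope generated by
the $\phi^iv_i$. Take the octahedron with vertices $(\pm e_i,1)$ and give charge
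$\delta_i$ to both vertices on the $i$-th axis. Then $K_\phi$ is a box, and
$F_P=9\,\delta_1\delta_2\delta_3(\delta_1+\delta_2+\delta_3)$. The volume of the
zonotope is $8\,\delta_1\delta_2\delta_3(\delta_1+\delta_2+\delta_3)$.

\begin{proposition}\label{prop:C1}
$F_P$ is continuously differentiable on $\R^n_{>0}$.
\end{proposition}

\begin{proof}
Center $K_\phi$ at its centroid and put $\lambda_i(\phi)=h_{K_\phi}(-\nu_i)$.
Nearby hyperplanes $b^\perp$ can be identified by rotations depending smoothly on
$b$, so $\lambda(\phi)$ is continuous by Theorem \ref{thm:mink}.

Fix $\phi_0$. Near $(\lambda(\phi_0),b(\phi_0))$ the polytope $K(\lambda,b)$ has
interior points and is cut out by $n$ distinct hyperplanes. Its volume is then a
$C^1$ function of their coefficients, the derivative being the integral of the
normal velocity over the facets. Hence
$\Phi(\lambda,\phi)=(\phi\cdot\lambda)^m/W(\lambda,b(\phi))$ is $C^1$ near
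$(\lambda(\phi_0),\phi_0)$. Since $\lambda(\phi)$ minimizes $\Phi(\cdot,\phi)$,
\[
 \Phi(\lambda(\phi),\phi)-\Phi(\lambda(\phi),\phi_0)
 \leq F_P(\phi)-F_P(\phi_0)\leq
 \Phi(\lambda(\phi_0),\phi)-\Phi(\lambda(\phi_0),\phi_0).
\]
Both bounds equal
$\partial_\phi\Phi(\lambda(\phi_0),\phi_0)\cdot(\phi-\phi_0)+o(|\phi-\phi_0|)$.
So $F_P$ is differentiable at $\phi_0$, and its gradient
$\partial_\phi\Phi(\lambda(\phi_0),\phi_0)$ is continuous in $\phi_0$.
\end{proof}

\section{Sections of unbounded polyhedra}\label{sec:sections}

We state the main lemma for smooth densities, so that it can be used again in
Section \ref{sec:nontoric}. For the moment let $C\subset\R^s$, $s\geq2$, be any
closed pointed convex cone with interior points, and let $C^\vee$ be its dual.

Call a smooth function $\rho\geq0$ on $\R^s$ \emph{ruled} if it is supported in a
translate of $C^\vee$ and has the following property. For every $u\in C^\vee$, the
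derivative $\partial_u\rho$ is a finite sum of smooth functions $\rho_j$, each
supported in a translate of $C^\vee$, such that
\[
 \partial_{w_j}\rho_j\geq0\qquad\text{for some } w_j\in C^\vee\setminus\{0\}.
\]

Let $\Pi$ be a plane through the origin meeting $\inte C$, and let
$b_1,b_2\in\partial C$ generate $\Pi\cap C$. The vector $b=p_1b_1+p_2b_2$ is
interior exactly when $p=(p_1,p_2)\in\R^2_{>0}$.

\begin{lemma}\label{lem:key}
If $\rho$ is ruled, then
\[
 H(p,t)=p_1p_2\int\rho(y)\,\delta(b\cdot y-t)\,dy,\qquad b=p_1b_1+p_2b_2,
\]
is a convex function on $\R^2_{>0}\times\R$.
\end{lemma}

\begin{proof}
Put $\xi=b_1\cdot y$ and $\eta=b_2\cdot y$. As in Busemann's theorem on sections
through a common axis \cite{Busemann}, we study half-hyperplanes turning about
$\{\xi=\eta=0\}$. We first show that
\[
 h(\alpha)=\alpha\int_{\eta\leq0}\rho(y)\,\delta(\alpha\xi+\eta)\,dy
\]
is convex for $\alpha>0$.

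Since $b_2\in\partial C$, there is a nonzero $u\in C^\vee$ with $\eta(u)=0$. As
$b_1+b_2$ is interior, $\xi(u)>0$, and we normalize $\xi(u)=1$. The region
\[
 R_\alpha=\{\eta\leq0,\ \alpha\xi+\eta\leq0\}
\]
has bounded intersection with every translate of $C^\vee$. The vector $u$ is
tangent to the wall $\eta=0$, so integration by parts gives
\[
 h(\alpha)=\int_{R_\alpha}\partial_u\rho\,dy=\sum_j\int_{R_\alpha}\rho_j\,dy .
\]
Let $g_j=\partial_{w_j}\rho_j\geq0$. By the support condition,
$\rho_j(y)=\int_0^\infty g_j(y-\tau w_j)\,d\tau$. Hence
\[
 \int_{R_\alpha}\rho_j\,dy=\int g_j(y)\,L_y(\alpha)\,dy,\qquad
 L_y(\alpha)=\bigl|\{\tau\geq0:y+\tau w_j\in R_\alpha\}\bigr| .
\]

It suffices to see that each $L_y$ is convex. Put $\beta=\xi(w_j)$ and
$\gamma=\eta(w_j)$. These are nonnegative and not both zero. A point with
$\xi\leq0$ lies in $R_\alpha$ exactly when $\eta\leq0$, so such points make a
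finite contribution to $L_y$ that does not depend on $\alpha$. The points of the
half-line with $\xi>0$, if there are any, form a half-line whose initial point has
coordinates $(\xi_0,\eta_0)$ with $\xi_0\geq0$. They lie in $R_\alpha$ exactly
when $\alpha\xi+\eta\leq0$, so they contribute
\[
 \max(-\eta_0-\alpha\xi_0,\,0)\cdot\frac1{\alpha\beta+\gamma}.
\]
Both factors are nonnegative, nonincreasing and convex in $\alpha$. Their product
is therefore convex, and so is $h$.

Exchanging $\xi$ and $\eta$ gives a second convex function $\tilde h$. The
hyperplane $b\cdot y=0$ is the union of its halves $\eta\leq0$ and $\xi\leq0$,
which overlap in a null set. Thus
\[
 H(p,0)=p_2\,h(p_1/p_2)+p_1\,\tilde h(p_2/p_1).
\]
Each term is the homogenization of a convex function, so $H(p,0)$ is convex in
$p$. Translates of $\rho$ are also ruled, and $(\xi,\eta)$ maps $\R^s$ onto
$\R^2$. It follows that $H(p,q\cdot p)$ is convex in $p$ for every $q\in\R^2$.

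Two points $(p,t)$ and $(p',t')$ with $p,p'$ linearly independent lie on a common
plane $t=q\cdot p$, so $H$ is convex on the segment joining them. Such pairs are
dense and $H$ is continuous.
\end{proof}

We return to the cone over $P$. Let
\[
 W(\lambda,b;t)=m!\int_{\{v_i\cdot y+\lambda_i\geq0\ \forall i\}}
 \delta(b\cdot y-t)\,dy .
\]
If $b\cdot z=t$, this equals $W(\lambda',b)$ with
$\lambda_i'=\lambda_i+v_i\cdot z$. When $b=b(\phi)$ we have
$\phi\cdot\lambda'=\phi\cdot\lambda+t$. So \eqref{eq:F} and \eqref{eq:pos} give
\begin{equation}\label{eq:shift}
 \phi\cdot\lambda+t\geq0,\qquad
 F_P(\phi)\leq\frac{(\phi\cdot\lambda+t)^m}{W(\lambda,b(\phi);t)}
 \qquad\text{whenever } W(\lambda,b(\phi);t)>0 .
\end{equation}

\begin{proposition}\label{prop:H}
For every $\lambda$, the function
$H_\lambda(p,t)=p_1p_2\,W(\lambda,\,p_1b_1+p_2b_2;\,t)$ is convex and homogeneous
of degree one on $\R^2_{>0}\times\R$. For fixed $p$ it vanishes when $t$ is
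sufficiently negative.
\end{proposition}

\begin{proof}
Only convexity needs proof. Let $\vartheta$ be smooth and nondecreasing, equal to
$0$ on $(-\infty,-\varepsilon]$ and to $1$ on $[0,\infty)$. Put
$x_i=v_i\cdot y+\lambda_i$ and $\rho=\prod_i\vartheta(x_i)$. This function is
supported in a translate of $C^\vee$. For $u\in C^\vee$,
\[
 \partial_u\rho=\sum_j\rho_j,\qquad
 \rho_j=(v_j\cdot u)\,\vartheta'(x_j)\prod_{i\neq j}\vartheta(x_i).
\]
Because $v_j\in\partial C$, there is a nonzero $w_j\in C^\vee$ with
$v_j\cdot w_j=0$. Along $w_j$ the variable $x_j$ is constant and the other $x_i$
do not decrease, so $\partial_{w_j}\rho_j\geq0$. Thus $\rho$ is ruled. Apply Lemma
\ref{lem:key} and let $\varepsilon\to0$, using dominated convergence on each
hyperplane.
\end{proof}

\section{Concavity of the trial function}\label{sec:concave}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal L$ be the set of linear functions $\ell$ such that $\ell\geq0$ and
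$F_P\leq p_1p_2\,\ell^{\,m-1}$ on $\cD_\Pi$. Let $\cD^\circ$ be the dense subset
of $\cD_\Pi$ on which $p_1p_2>0$. We claim that for every $\phi_0\in\cD^\circ$ and
every $\lambda$ with $W(\lambda,b(\phi_0))>0$ there is an $\ell\in\mathcal L$ with
\begin{equation}\label{eq:claim}
 \bigl(p_1p_2\,\ell^{\,m-1}\bigr)(\phi_0)\leq
 \frac{(\phi_0\cdot\lambda)^m}{W(\lambda,b(\phi_0))}.
\end{equation}
Granting this, put $G=\inf_{\ell\in\mathcal L}\ell$, which is nonnegative, concave
and homogeneous. Taking the infimum over $\lambda$ in \eqref{eq:claim} gives
$F_P=p_1p_2G^{m-1}$ on $\cD^\circ$. Off $\cD^\circ$ both sides vanish.

To prove the claim, take a supporting function of $H_\lambda$ at the point
$(p(\phi_0),0)$. It is linear, because $H_\lambda$ is homogeneous. Its coefficient
$\kappa$ of $t$ is positive, because $H_\lambda(p(\phi_0),t)$ is positive at $t=0$
and vanishes for very negative $t$. So there is $q\in\R^2$ with
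\[
 H_\lambda(p,t)\geq\kappa\,(t+q\cdot p),\qquad
 \text{with equality at }(p(\phi_0),0).
\]
Put $\ell_0(\phi)=\phi\cdot\lambda-q\cdot p(\phi)$. For $\phi\in\cD^\circ$ and
$\tau>0$, choose $t=\tau-q\cdot p(\phi)$. Then
$W(\lambda,b(\phi);t)\geq\kappa\tau/(p_1p_2)>0$, and \eqref{eq:shift} yields
\begin{equation}\label{eq:tau}
 \ell_0(\phi)+\tau\geq0,\qquad
 F_P(\phi)\leq p_1p_2\,\frac{(\ell_0(\phi)+\tau)^m}{\kappa\,\tau}.
\end{equation}
Letting $\tau\to0$ in the first inequality shows that $\ell_0\geq0$ on
$\cD^\circ$, hence on $\cD_\Pi$. Since $m\geq2$, the infimum over $\tau$ of the
bound in \eqref{eq:tau} is $p_1p_2\,\ell(\phi)^{m-1}$, where
\[
 \ell=\left(\frac{m^m}{\kappa\,(m-1)^{m-1}}\right)^{1/(m-1)}\ell_0 .
\]
Therefore $\ell\in\mathcal L$. At $\phi_0$, the choice $\tau=q\cdot p(\phi_0)>0$
corresponds to $t=0$, and it makes the bound in \eqref{eq:tau} equal to the right
side of \eqref{eq:claim}. This proves the claim.
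\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\phi$ and $\psi$ are nonzero. If $b=b(\phi+\psi)$ lies on
$\partial C$, then so do $b(\phi)$ and $b(\psi)$, and all three terms vanish.
Assume $b\in\inte C$.

\emph{Case 1: $b(\phi)$ and $b(\psi)$ are linearly independent.} Apply Theorem
\ref{thm:B} to the plane they span. Put
\[
 P_k=p_k(\phi+\psi)>0,\qquad S=G(\phi)+G(\psi)\leq G(\phi+\psi).
\]
If $S=0$, the right side of \eqref{eq:BM} vanishes and there is nothing to prove.
Otherwise the inequality between arithmetic and geometric means gives
\[
 \left(\frac{F_P(\phi)}{P_1P_2S^{d-2}}\right)^{1/d}<
 \frac1d\left(\frac{p_1(\phi)}{P_1}+\frac{p_2(\phi)}{P_2}
 +(d-2)\frac{G(\phi)}{S}\right).
\]
It is strict because $p_1(\phi)/P_1\neq p_2(\phi)/P_2$. The same holds for $\psi$,
and the two right sides add up to one. Since $P_1P_2S^{d-2}\leq F_P(\phi+\psi)$,
we obtain \eqref{eq:BM} with strict inequality.

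\emph{Case 2: $b(\phi)$ and $b(\psi)$ are proportional.} Write
$\phi=\theta\phi'$ and $\psi=(1-\theta)\psi'$, with $0<\theta<1$ and
$b(\phi')=b(\psi')=b$. Let $W=W(\lambda,b)>0$. By \eqref{eq:F} and the concavity
of $x^{m/d}$,
\[
 F_P(\phi)^{1/d}+F_P(\psi)^{1/d}
 \leq\frac{\theta\,(\phi'\cdot\lambda)^{m/d}
 +(1-\theta)(\psi'\cdot\lambda)^{m/d}}{W^{1/d}}
 \leq\frac{((\phi+\psi)\cdot\lambda)^{m/d}}{W^{1/d}} .
\]
The infimum over $\lambda$ gives \eqref{eq:BM}.

Suppose that equality holds in Case 2 and $F_P(\phi+\psi)>0$. Take for $\lambda$ a
minimizer for $\phi+\psi$, so that both steps above are equalities. The second
forces $\phi'\cdot\lambda=\psi'\cdot\lambda>0$. The first then shows that
$\lambda$ is a minimizer for $\phi'$ and for $\psi'$, with positive value. By
Proposition \ref{prop:mink}, $K_{\phi'}$ and $K_{\psi'}$ are homothetic. Their
facet areas are proportional, so $\phi$ and $\psi$ are linearly dependent.
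\end{proof}

\section{Existence and uniqueness of the critical point}\label{sec:crit}

For $b\in\inte C$ let $V_i(b)$ be the integral of $e^{-b\cdot y}/|v_i|$ over the
facet $C^\vee\cap v_i^\perp$, and put
\[
 \sigma^i(b)=V_i(b)/V_P(b)>0 .
\]
These are the $R$-charges of \cite{MSY1}. The divergence theorem on $C^\vee$ gives
$\sum_iV_i(b)\,v_i=V_P(b)\,b$, so $\sigma(b)$ has Reeb vector $b$.

\begin{proposition}\label{prop:fiber}
If $b(\phi)=b\in\inte C$, then $F_P(\phi)\leq1/V_P(b)$, with equality if and only
if $\phi=\sigma(b)$.
\end{proposition}

\begin{proof}
Choose $z$ with $b\cdot z=1$ and put $\lambda_i=v_i\cdot z$. Then
$\phi\cdot\lambda=1$, and $K(\lambda,b)$ is a translate of
$S=C^\vee\cap\{b\cdot y=1\}$. Let $A_i$ be the area of the $i$-th facet of $S$.
Slicing the integrals by the level sets of $b\cdot y$, we find
\[
 V_P(b)=\frac{m!\,\vol S}{|b|}=W(\lambda,b),\qquad
 V_i(b)=\frac{(m-1)!\,A_i}{|b|\,|\nu_i|}.
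\]
The first formula gives the inequality. The second shows that $S$ is homothetic to
$K_{\sigma(b)}$. By Proposition \ref{prop:mink}, equality holds exactly when
$K_\phi$ is homothetic to $K_{\sigma(b)}$, that is, when $\phi$ is proportional to
$\sigma(b)$. The two vectors have the same Reeb vector, so they are then equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Positivity and differentiability are Propositions \ref{prop:mink} and
\ref{prop:C1}.

For (ii), let $\phi_0\in\R^n_{>0}$ be a critical point on $A\cap\Gamma_n$. It is
critical for the concave function $F_P^{1/d}$, so it is a global maximum on
$A\cap\Gamma_n$. If $\phi_1$ were another, Theorem \ref{thm:A} would give a larger
value at $(\phi_0+\phi_1)/2$.

For (i), recall from \cite{MSY1} that $V_P$ is strictly convex and tends to
infinity at $\partial C$. Both facts are visible from the integral. So $V_P$ has a
unique minimum $b_*$ on $\relint(rP)$. The map $\phi\mapsto b(\phi)$ sends
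$\Gamma_n$ onto $rP$, and $F_P$ vanishes over the boundary of $rP$. By Proposition
\ref{prop:fiber}, the maximum of $F_P$ on $\Gamma_n$ is $1/V_P(b_*)$ and is
attained at $\phi_*=\sigma(b_*)$. All coordinates of $\phi_*$ are positive, so it
is a critical point. Uniqueness follows from (ii).
\end{proof}

\section{Bounds and monotonicity}\label{sec:bounds}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Consider the probability measure $e^{-b_*\cdot y}dy/V_P(b_*)$ on $C^\vee$. Its
mean is $-\nabla\log V_P(b_*)$. This vector is a multiple of $(0,\dots,0,1)$,
because $b_*$ is critical on $rP$. Its product with $b_*$ is $d$, by homogeneity.
Hence $v_i\cdot y$ has mean $d/r$.

Let $Q=C^\vee\cap\{v_i\cdot y\geq1\}$, and let $f(\tau)$ be the probability that
$v_i\cdot y\geq\tau$. For $\tau>0$ this is the measure of $\tau Q$. Marginals of
log-concave functions are log-concave \cite{Prekopa}, so $f$ is log-concave. Also
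$f(0)=1$ and $f'(0^+)=-\sigma^i(b_*)=-\phi_*^i$. Therefore
$f(\tau)\leq e^{-\phi_*^i\tau}$, and
\[
 \frac dr=\int_0^\infty f(\tau)\,d\tau\leq\frac1{\phi_*^i}.
\]
Equality holds exactly when $f$ is an exponential function.

Suppose that it is, and let $z$ minimize $b_*\cdot y$ on $Q$. Then
$-\tau^{-1}\log f(\tau)\to b_*\cdot z$ as $\tau\to\infty$, so
$f(\tau)=e^{-\tau\,b_*\cdot z}$. This is already the measure of the subset
$\tau z+C^\vee$ of $\tau Q$. Hence $Q=z+C^\vee$. For $j\neq i$ the $j$-th facet of
$C^\vee$ meets $Q$, which forces $v_j\cdot z=0$. So all vertices other than $v_i$
lie in a hyperplane that misses $v_i$, and $P$ is a pyramid with apex $v_i$.
Conversely, for such a pyramid there is $z$ with $v_j\cdot z=\delta_{ij}$. Then
$Q=z+C^\vee$ and $f$ is exponential.

Finally, if $P\subsetneq P'$, the dual cone of $P'$ is strictly smaller than that
of $P$. So $V_{P'}(b_*)<V_P(b_*)$, and Theorem \ref{thm:C}(i) gives
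$\max F_{P'}\geq1/V_{P'}(b_*)>\max F_P$.
\end{proof}

\section{Non-toric cones}\label{sec:nontoric}

Let $X$ be a normal complex affine variety of dimension $d\geq3$. Let a torus $T$
of rank $s\geq1$, with character lattice $M$, act on it effectively. We assume
that $\C[X]^T=\C$ and that the weights of $\C[X]$ span a pointed cone
$C^\vee\subset M_\R$. The interior of its dual $C$ is the cone of Reeb vectors.

Choose $T$-invariant Weil divisors $D_1,\dots,D_k$ whose classes are linearly
independent in $\mathrm{Cl}(X)\otimes\Q$, and put
\[
 R=\bigoplus_{a\in\Z^k}H^0\bigl(X,\mathcal O_X(a_1D_1+\dots+a_kD_k)\bigr).
\]
When the classes form a basis, $R$ is the Cox ring up to finite index. \emph{We
assume that $R$ is finitely generated.} By \cite{BCHM} this holds whenever $X$ has
log terminal singularities.

The ring $R$ is a normal domain of dimension $d+k$, graded by
$\Lambda=M\oplus\Z^k$, with $R_0=\C$. Its weights span a polyhedral cone
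$\Omega\subset\Lambda_\R$ with interior points, and $\Omega\cap M_\R=C^\vee$. The
cone $\Omega$ is pointed. Indeed, a homogeneous unit must have $a=0$, by the
independence of the $D_j$, and then has weight zero. A trial $R$-symmetry is an
element $\phi\in\inte\Omega^\vee$, that is, a linear form that is positive on all
nonzero weights. Its Reeb vector $b(\phi)\in\inte C$ is its restriction to $M_\R$.

We use the following standard result on Newton--Okounkov cones \cite{Ok,KK,LM}.
Let $S$ be a finitely generated $\Lambda$-graded domain of dimension $l$, with
$S_0=\C$ and pointed weight cone. Then the measures
\[
 N^{-l}\sum_{w\in\Lambda}(\dim S_w)\,\delta_{w/N}
\]
converge as distributions, as $N\to\infty$, to a measure $\mu_S$. This limit is
the image of a Lebesgue measure on an $l$-dimensional closed convex cone, under a
linear map that sends this cone properly onto the weight cone of $S$.

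The measure $\mu=\mu_R$ thus has a density $\rho$, given by the volumes of the
fibers of a convex cone over $\Omega$. The function $\rho$ is homogeneous of
degree $d-s$ and nondecreasing along $\Omega$. With Lebesgue measures normalized
by the lattices, define
\[
 W(\lambda,b;t)=m!\int_{M_\R}\rho(\lambda+y)\,\delta(b\cdot y-t)\,dy,
 \qquad W(\lambda,b)=W(\lambda,b;0),
\]
for $\lambda\in\Lambda_\R$ and $b\in\inte C$. This is the volume of an
$m$-dimensional slice of a closed convex cone. As a function of $\lambda$ it is
therefore upper semicontinuous, homogeneous of degree $m$ and nondecreasing along
$\Omega$. By the Brunn--Minkowski inequality, $W^{1/m}$ is concave where it is
positive.

Define $F_X(\phi)$ by \eqref{eq:F}, with $\lambda$ running over $\Lambda_\R$, and
put
\[
 V_X(b)=\int_{C^\vee}e^{-b\cdot y}\rho(y)\,dy .
\]
This is the volume function of \cite{MSY2}; see also \cite{LiXu}. If $X$ is toric
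and the classes of the $D_j$ form a basis, then $\rho$ is the indicator function
of $\Omega\cong\R^n_{\geq0}$, and $F_X=F_P$.

To normalize the $R$-charges, fix $\omega\in\inte C^\vee$. For a Calabi--Yau cone
one takes the weight of the holomorphic volume form. Let
$\Gamma=\{\phi\in\inte\Omega^\vee:\phi\cdot\omega=r\}$.

\begin{theorem}\label{thm:E}
Under the assumptions above the following hold.
\begin{itemize}
\item[(i)] $F_X^{1/d}$ is concave on $\inte\Omega^\vee$. If $s\geq2$, the
factorization of Theorem \ref{thm:B} holds there as well.
\item[(ii)] $F_X$ has a unique maximum $\phi_*$ on $\Gamma$, and no other local
maximum or critical point. The vector $b_*=b(\phi_*)$ is the unique minimum of
$V_X$ on $\{b\in\inte C:b\cdot\omega=r\}$, and $F_X(\phi_*)=1/V_X(b_*)$.
\end{itemize}
\end{theorem}

The role of the facets is now played by the invariant divisors.

\begin{lemma}\label{lem:div}
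For every nonzero weight $w$ of $R$, the distribution $\partial_w\mu$ is a
nonempty finite sum of measures $\mu_{R/\fp}$, where the $\fp$ are homogeneous
primes of height one, possibly repeated. For each such $\fp$:
\begin{itemize}
\item[(a)] $R/\fp$ has a weight $w_\fp\in C^\vee\setminus\{0\}$, and
$\partial_{w_\fp}\mu_{R/\fp}\geq0$;
\item[(b)] the weight cone of $R/\fp$ maps onto $\Lambda_\R/M_\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a nonzero $h\in R_w$. Then
\[
 \dim R_{w'}-\dim R_{w'-w}=\dim(R/hR)_{w'} .
\]
The module $R/hR$ has a finite graded filtration whose quotients are shifts of
rings $R/\fp$, with $\fp$ a homogeneous prime containing $h$. Primes of height one
occur, because $h$ is not a unit. Multiply the identity by
$N^{1-d-k}\delta_{w'/N}$, sum over $w'$, and let $N\to\infty$. The left side tends
to $\partial_w\mu$. On the right, primes of height at least two contribute zero,
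and the others contribute $\mu_{R/\fp}$.

Over the smooth locus of $X$, the map $\Spec R\to X$ is a principal
$(\C^*)^k$-bundle. Every regular function on this bundle belongs to $R$, since $X$
is normal. So the complement of the bundle in the normal affine variety $\Spec R$
contains no divisor. A homogeneous prime $\fp$ of height one therefore defines the
closure of the preimage of a $T$-invariant prime divisor $E\subset X$.

The homogeneous functions of nonzero weight on $X$ vanish simultaneously at a
single point. So one of them does not vanish on $E$; let $w_\fp$ be its weight.
Multiplication by it is injective on $R/\fp$, which gives (a) in the limit.

Since $X$ is affine, each sheaf $\mathcal O_X(\sum a_jD_j)$ is generated by
homogeneous global sections. One of these generates it at the generic point of $E$
and so is not in $\fp$. Every $a\in\Z^k$ thus occurs in a weight of $R/\fp$, which
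is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
(i) If $W(\lambda,b(\phi);t)>0$, there is $y\in M_\R$ with $b(\phi)\cdot y=t$ and
$\lambda+y\in\Omega$. Hence $\phi\cdot\lambda+t\geq0$, and \eqref{eq:shift} holds
for $F_X$.

Next we prove Proposition \ref{prop:H} for $X$, when $s\geq2$. Let $\chi$ be a
smooth probability density on $\Lambda_\R$ supported in the part of $-\Omega$
within distance $\varepsilon$ of the origin. We claim that
$y\mapsto(\mu*\chi)(\lambda+y)$ is ruled on $M_\R$.

This function, and the functions $(\mu_{R/\fp}*\chi)(\lambda+y)$, are supported in
a polyhedron with recession cone $\Omega\cap M_\R=C^\vee$, hence in a translate of
$C^\vee$. Every $u\in C^\vee$ is a nonnegative combination of weights of $\C[X]$.
By Lemma \ref{lem:div}, the derivative along $u$ is then a nonnegative combination
of the $(\mu_{R/\fp}*\chi)(\lambda+y)$. Each of these is nondecreasing along
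$w_\fp$. This proves the claim.

By Lemma \ref{lem:key}, the function
$p_1p_2\int\chi(x)\,W(\lambda-x,b;t)\,dx$ is convex in $(p,t)$. As
$\varepsilon\to0$ it converges to $H_\lambda(p,t)$, because $W$ is upper
semicontinuous and nondecreasing along $\Omega$. So $H_\lambda$ is convex. It is
homogeneous, and it vanishes for very negative $t$ by the support property just
noted.

The proofs of Theorem \ref{thm:B} and of inequality \eqref{eq:BM} in Section
\ref{sec:concave} used only \eqref{eq:F}, \eqref{eq:shift} and Proposition
\ref{prop:H}. They therefore apply to $F_X$ on $\inte\Omega^\vee$. If $s=1$, only
Case 2 arises, and it does not need Proposition \ref{prop:H}.

(ii) Fix $b\in\inte C$ and $z\in M_\R$ with $b\cdot z=1$. Let $b^\perp$ denote the
kernel of $b$ in $M_\R$. The function $W(\cdot,b)/m!$ descends to
$\Lambda_\R/b^\perp$, where it is the density of the image of $\mu$. Let $\bar z$
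be the class of $z$. We show that $W(\cdot,b)$ is $C^1$ near $\bar z$.

The image of $\mu_{R/\fp}$ in $\Lambda_\R/b^\perp$ is a proper linear image of
Lebesgue measure on a convex cone. By Lemma \ref{lem:div}, its support is a convex
cone that contains $\bar z$ and maps onto the quotient by $\R\bar z$. Such a cone
has $\bar z$ in its interior, since for any vector $x$ it contains $x+c\bar z$ for
all large $c$. The image measure therefore has a continuous positive density near
$\bar z$. The same argument applies to $\mu$ itself.

It follows that, near $\bar z$, the function $W$ and its derivatives
$\partial_wW$ along all nonzero weights $w$ are continuous and positive. The
weights span $\Lambda_\R$, so $W$ is $C^1$ there, and
\[
 \sigma(b):=\frac{d_\lambda W(z,b)}{m\,W(z,b)}\in\inte\Omega^\vee .
\]
This linear form vanishes on $b^\perp$ and takes the value $1$ on $z$, by
homogeneity. So its Reeb vector is $b$.

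Slicing the integral that defines $V_X$ gives $W(z,b)=V_X(b)$. Since $W^{1/m}$ is
concave and homogeneous,
\[
 W(\lambda,b)\leq V_X(b)\,(\sigma(b)\cdot\lambda)^m
 \qquad\text{whenever } W(\lambda,b)>0,
\]
with equality at $\lambda=z$. Hence $F_X(\sigma(b))=1/V_X(b)$. For any $\phi$ with
$b(\phi)=b$, the choice $\lambda=z$ gives $F_X(\phi)\leq1/V_X(b)$. If equality
holds, then $z$ is a minimizer in \eqref{eq:F}, and differentiating there yields
$\phi=\sigma(b)$.

The function $V_X$ is strictly convex. Choose $y_0\in C^\vee$ with $\rho(y_0)>0$.
Then
\[
 V_X(b)\geq\rho(y_0)\,e^{-b\cdot y_0}\int_{C^\vee}e^{-b\cdot y}\,dy,
\]
which tends to infinity at $\partial C$. The slice $\{b\in C:b\cdot\omega=r\}$ is
compact, so $V_X$ has a unique minimum $b_*$ on it, and $b_*\in\inte C$. Thus
$\phi_*=\sigma(b_*)$ is the unique maximum of $F_X$ on $\Gamma$.

Finally, $F_X^{1/d}$ is concave, nonnegative and not identically zero on the open
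cone $\inte\Omega^\vee$, so it is positive there. By concavity, any local maximum
of $F_X$ on $\Gamma$ is a global maximum, and so is any point where $F_X|_\Gamma$
is differentiable with zero derivative. Such a point must be $\phi_*$.
\end{proof}

\section{Summary and outlook}\label{sec:outlook}

The concavity behind $a$-maximization does not depend on the zonotope formula, on
the dimension, or on toric symmetry. It follows from the fact that every invariant
divisor of a cone is again a cone of positive dimension. For toric cones we
obtained strict concavity, a unique critical point, and uniqueness under arbitrary
linear constraints. In particular the free energy of \cite{HZ1,HZ2}, defined with
the actual polytope volume, obeys a global maximum principle in all its mesonic
and baryonic variables.

Several questions remain. For non-toric cones we have not proved that $F_X$ is
differentiable or that $F_X^{1/d}$ is strictly concave on $\Gamma$. The results of
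\cite{LX1} at a fixed Reeb vector suggest how one might proceed. Apart from toric
threefolds, the identification of the trial function with a field theory quantity
is in general conjectural, and our theorems concern the geometric function. They
predict that the large $N$ free energy, once computed with all baryonic charges,
has a concave square root. It would be interesting to see this property directly
in the matrix model.

\end{document}
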